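\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathfrak H}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cc}{\mathfrak c}
\newcommand{\bx}{\mathbf x}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bk}{\mathbf k}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Nonlinear Filtering with Gaussian Rough Noises:\\ a Sharp Threshold for Smooth Conditional Densities}
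\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the conditional law of the signal in the filtering model of Cass, Crisan and Iannucci, allowing also a drift and correlated noise. Under a partial H\"ormander condition, we show that this law has a density whenever the Gaussian noise is non-degenerate. Non-degeneracy does not make the density smooth, and we find the rate of non-determinism that does. Suppose that the noise has size at most $\delta^\beta$ on $[0,\delta]$ and non-negative conditional covariance. Then conditional variances as small as $\exp(-o(\delta^{-2\beta}))$ on intervals of length $\delta$ give a smooth density, and the statement is false with $O$ in place of $o$. Earlier results required a polynomial lower bound. If brackets with the drift are needed, every exponent below $2\beta$ suffices and the endpoint fails. The general criterion needs no sign condition and no roughness of the paths. The proof uses sublevel set estimates for higher variations of the flow in place of Norris' lemma. It also improves H\"ormander's theorem for Gaussian rough differential equations without observation.
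\end{abstract}

\section{Introduction}

In a filtering problem one observes a process $Y$ and wishes to recover a hidden process $X$. If $\mathcal Y_t$ is the completed $\sigma$-field generated by $Y$ up to time $t$, then what can be known about $X_t$ is contained in the random measure
\[
\pi_t(\phi):=\E^{\PP}[\phi(X_t)\mid\mathcal Y_t].
\]
This paper asks when $\pi_t$ has a density, and when that density is smooth. For diffusions, Bismut and Michel \cite{BM} showed that a Lie bracket condition in the signal variables is sufficient; see also Nualart and Zakai \cite{NZ}.

When the noise is a general Gaussian process, a hypothesis on the noise is needed as well, even if there is no observation. Cass, Friz and Victoir \cite{CFV} introduced a qualitative non-degeneracy condition and proved that it gives a density in the elliptic case. Cass and Friz \cite{CF} treated H\"ormander's condition, assuming in addition a zero--one law and a support property of the rescaled signature. Friz and Shekhar \cite{FS} gave a proof, with drift, based on the true roughness of the paths.

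Smoothness was obtained for fractional Brownian motion by Baudoin and Hairer \cite{BH} and by Hairer and Pillai \cite{HP}. The general theorem is due to Cass, Hairer, Litterer and Tindel \cite{CHLT}; see also \cite{GOT}. Let $v(\delta)$ be the smallest variance of an increment over an interval of length $\delta$, given the increments outside that interval. For a covariance of H\"older-controlled $\rho$-variation, their theorem assumes a sign condition on conditional covariances and the bound
\begin{equation}\label{eq:poly}
v(\delta)\ge c\,\delta^{\alpha},\qquad \alpha<2/\rho .
\end{equation}
The proof relies on a pathwise form of Norris' lemma \cite{Norris}, and therefore on the noise being uniformly rough.

Cass, Crisan and Iannucci \cite{CCI} developed a filtering theory for the rough system
\begin{equation}\label{eq:CCI}
dX_t=\sigma(X_t,Y_t)\,d\mathbf B_t,\qquad
Y_t=\int_0^tK(t,s)f(X_s,Y_s)\,ds+U_t,
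\end{equation}
where $B$ and $U$ are independent Volterra Gaussian processes with kernel $K$. Their concluding result, \cite[Theorem 7.10]{CCI}, states that $\pi_t$ has a smooth density under a partial H\"ormander condition. It follows the method of \cite{CHLT} and inherits its polynomial non-determinism and roughness requirements.

One would like to assume nothing about the noise beyond non-degeneracy. We prove that this is possible for the existence of the density (Theorem~\ref{thm:ac}) and impossible for its smoothness, and we locate the boundary. Suppose that the noise has size at most $\delta^\beta$ on $[0,\delta]$ and satisfies the sign condition of \cite{CHLT}. For the system \eqref{eq:CCI}, Theorem~\ref{thm:smooth} replaces \eqref{eq:poly} by
\begin{equation}\label{eq:threshold}
\log\frac1{v(\delta)}=o(\delta^{-2\beta}),\qquad\delta\to0 .
\end{equation}
Theorem~\ref{thm:sharp} shows that $o$ cannot be replaced by $O$, even when $\sigma$ is invertible at the starting point. If the bracket condition involves a drift, then \eqref{eq:threshold} with any smaller exponent is sufficient, while \eqref{eq:threshold} itself is not.

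The hypothesis actually used is more general than \eqref{eq:threshold} and involves no sign condition. It covers fractional Brownian motion for $H\in(1/4,1)$, the Riemann--Liouville process for all $H>1/4$, and some processes with infinitely differentiable paths. With no observation we recover the theorem of \cite{CHLT} for every $\alpha$, and we find that its sign condition can be dropped when $\rho<3/2$.

The proof does not use Norris' lemma. A degenerate Malliavin matrix means that certain functionals of the noise are small. Their higher derivatives, taken along short monotone perturbations, are Lie brackets; this is familiar from control theory \cite{AS}. We choose the perturbations so that a derivative of bounded order is a nonsingular multilinear map on spaces of arbitrarily large dimension. A Cauchy--Schwarz argument of the kind used by Carbery, Christ and Wright \cite{CCW} then gives small-ball estimates of arbitrarily high order. The principle that a higher derivative of large rank gives negative moments also appears, for Wiener chaoses, in the work of Herry, Malicet and Poly \cite{HMP}.

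The paper is organised as follows. Section~2 collects the facts on rough flows and Gaussian rough paths that we use. Section~3 describes the signal--observation system and states the three theorems.

Section~4 is deterministic and constructs the nonsingular derivative. Section~5 proves the sublevel set estimate.

Section~6 combines these to prove existence and smoothness of the conditional density, and Section~7 constructs the counterexamples. The conditions on the noise are verified for the main examples in Appendix~\ref{app}.

\section{Preliminaries}

We fix $p\in(2,4)$ and $q\in[1,2)$ with $1/p+1/q>1$. We write $\|\bx\|_{p;I}$ for the homogeneous $p$-variation norm of a geometric rough path on an interval $I$. The space of continuous paths on $[0,T]$ which start at zero and have finite $q$-variation is denoted by $\mathcal C^q$, with norm $\|\cdot\|_q$. Constants $c,C$ may change from line to line.

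\subsection{Rough flows and their variations}

Let $V_0,\dots,V_d$ be $C_b^\infty$ vector fields on a Euclidean space, and let $\bx$ be a geometric $p$-rough path over $\R^d$. We denote by $\Phi_{u,v}$ the flow of
\begin{equation}\label{eq:rde}
dz_s=V_0(z_s)\,ds+\sum_{i=1}^dV_i(z_s)\,d\bx^i_s ,
\end{equation}
and set $\Phi_s:=\Phi_{0,s}$. The pull-back of a vector field $S$ is
\[
\Phi_s^*S(z):=(\partial_z\Phi_s(z))^{-1}S(\Phi_s(z)).
\]
We use the bracket $[V,S]=\partial S\,V-\partial V\,S$ and write $[S_1,\dots,S_n,S_0]$ for $[S_1,[\dots,[S_n,S_0]]]$. For a word $w=w_1\cdots w_l$ in the letters $0,\dots,d$, let $\ad_wS:=[V_{w_1},\dots,V_{w_l},S]$. The number of zeros in $w$ is $r(w)$ and the number of other letters is $n(w)$. The corresponding iterated integral is $\bx^w$, with the convention $x^0_s=s$.

We use the following standard facts, for which we refer to \cite[Chapters 9--11]{FV}.
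\begin{enumerate}[label=(R\arabic*)]
\item For $k\in\mathcal C^q$, the pair $(\bx,k)$ has a canonical lift, whose norm on $I$ is at most $C(\|\bx\|_{p;I}+\|k\|_{q;I})$. This defines the translation $T_k\bx$, which satisfies $T_kT_{k'}=T_{k+k'}$. Translation and the solution map of \eqref{eq:rde} are locally Lipschitz for the inhomogeneous rough path metric.
\item The maps $\Phi_{u,v}$ are smooth diffeomorphisms whose derivatives depend continuously on $\bx$. For each $r$, uniformly while $\|\bx\|_{p;[u,v]}$ stays bounded,
\[
\|\Phi_{u,v}^{\pm1}-\mathrm{id}\|_{C^r_b}\le C_r\bigl(|v-u|+\|\bx\|_{p;[u,v]}\bigr).
\]
\item Write $D_kF(\bx):=\frac{d}{d\xi}F(T_{\xi k}\bx)|_{\xi=0}$. Then, as a Young integral (see \cite[Proposition 1]{CF}),
\[
D_k\Phi_s(z)=\partial_z\Phi_s(z)\sum_{i=1}^d\int_0^s\Phi_u^*V_i(z)\,dk^i_u .
\]
\end{enumerate}
Let $\mathcal N(\bx)\ge1$ be the number of intervals in the greedy partition of $[0,T]$, in which a new interval starts each time the $p$-variation norm of $\bx$ reaches one \cite{CLL}. The next three lemmas are routine consequences of (R1)--(R3).

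\begin{lemma}\label{lem:bounds}
Let $S$ be a $C_b^\infty$ vector field and let $n,r\ge0$. There is a constant $C$ such that the following holds for all $\bx$, $z$ and $k,k_1,\dots,k_n\in\mathcal C^q$ with $\|k\|_q\le1$. The path $s\mapsto\partial_z^rD_{k_1}\cdots D_{k_n}\Phi_s^*S(z)$, evaluated at $T_k\bx$, is continuous, and its supremum and $p$-variation are at most
\[
e^{C\mathcal N(\bx)}\prod_{j=1}^n\|k_j\|_q .
\]
The same bound holds for $\sup_s|\partial_z^rD_{k_1}\cdots D_{k_n}\Phi_s(z)|$ if $n+r\ge1$. Also $\sup_s|(\partial_z\Phi_s(z))^{-1}|\le e^{C\mathcal N(\bx)}$.
\end{lemma}

\begin{proof}
We may assume that $\|k_j\|_q\le1$. Let $\chi\in C_b^\infty(\R)$ be the identity near zero, and let $\Psi$ be the flow in $(z,\xi)$ of
\[
dz=V_0(z)\,ds+\sum_{i=1}^dV_i(z)\Bigl(d\bx^i+dk^i+\sum_{j=1}^n\chi(\xi_j)\,dk^i_j\Bigr),\qquad d\xi=0 .
\]
The quantities in the statement are spatial derivatives at $\xi=0$ of $\Psi_s^{\pm1}$ or of $\Psi_s^*(S,0)$. By (R1), the joint lift $\mathbf y$ of $(s,\bx,k,k_1,\dots,k_n)$ has bounded norm on each greedy interval of $\bx$.

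By (R2), $\Psi_s^{\pm1}$ is a composition of at most $\mathcal N(\bx)$ maps with uniformly bounded derivatives. By Fa\`a di Bruno's formula, composing a map $\Psi$ on the left with one of these multiplies $\max_{1\le l\le l_0}\|\partial^l\Psi\|_\infty^{1/l}$ by at most a constant depending on $l_0$. This proves the supremum bounds.

If $u<v$ lie in one greedy interval, then $\Psi_v^*-\Psi_u^*=\Psi_u^*(\Psi_{u,v}^*-\mathrm{id})$. So (R2) bounds the increment by $e^{C\mathcal N(\bx)}\|\mathbf y\|_{p;[u,v]}$. Summing over the greedy intervals gives the bound on the $p$-variation.
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $S$ be a $C_b^\infty$ vector field and let $L,n\ge0$. If $0\le u\le\delta\le1$ and $\|\bx\|_{p;[0,\delta]}\le\omega\le1$, then $|\bx^w_{0,u}|\le C\delta^{r(w)}\omega^{n(w)}$ for $|w|\le L$, and
\[
\Bigl\|\Phi_u^*S-\sum_{|w|\le L}\bx^w_{0,u}\ad_wS\Bigr\|_{C_b^n}\le C(\delta+\omega)^{L+1}.
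\]
\end{lemma}

\begin{proof}
Divide the time coordinate by $\delta$ and the other coordinates by $\omega$. The resulting rough path has bounded norm on $[0,\delta]$ by (R1), so Lyons' extension theorem gives the first bound.

The $(n+1)$-jet of $\Phi_u$ at $z$ solves a rough differential equation along the prolongations $\widetilde V_i$ of the $V_i$. The $n$-jet of $\Phi_u^*S$ at $z$ is a smooth function $G_S$ of this solution. The Lie derivative of $S$ along $V_i$ is $[V_i,S]$, so $\widetilde V_iG_S=G_{[V_i,S]}$. By (R2), the derivatives of $\Phi_u$ and the inverse Jacobian stay bounded, and we may cut off $\widetilde V_i$ and $G_S$ to make them $C_b^\infty$. The second bound is now the Euler estimate of order $L$ \cite[Chapter 10]{FV} for this equation, with $G_S$ added as a coordinate. For $L<\lfloor p\rfloor$ it follows from the estimate of order $\lfloor p\rfloor$ and the first bound.
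\end{proof}

\begin{lemma}\label{lem:variation}
For $k\in\mathcal C^q$,
\begin{equation}\label{eq:first}
D_k\Phi_s^*S=\sum_{i=1}^d\int_0^s[\Phi_u^*V_i,\Phi_s^*S]\,dk^i_u .
\end{equation}
Let $k_j=G_je_{i_j}$, where the $G_j$ are continuous and of bounded variation. Suppose that $dG_1,\dots,dG_n$ are supported in disjoint intervals which occur in this order and precede $s$. Then
\begin{equation}\label{eq:higher}
D_{k_1}\cdots D_{k_n}\Phi_s^*S=\int[\Phi_{u_1}^*V_{i_1},\dots,\Phi_{u_n}^*V_{i_n},\Phi_s^*S]\,dG_1(u_1)\cdots dG_n(u_n).
\end{equation}
\end{lemma}

\begin{proof}
Let $U:=\sum_i\int_0^s\Phi_u^*V_i\,dk_u^i$. By (R3), the flow driven by $T_{\xi k}\bx$ agrees to first order in $\xi$ with $\Phi_s\circ(\mathrm{id}+\xi U)$. Hence $D_k\Phi_s^*S=[U,\Phi_s^*S]$. For \eqref{eq:higher}, differentiate in the directions $k_1,\dots,k_n$ in turn. Translation by $k_j$ does not change $\Phi_{u_1},\dots,\Phi_{u_{j-1}}$, so each derivative falls on the last entry.
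\end{proof}

\subsection{Gaussian rough paths}

Let $J=(J^1,\dots,J^d)$ be a centred continuous Gaussian process on $[0,T]$ under a probability measure $\QQ$, with $J_0=0$. Its components are independent, but they need not have the same law. Its Cameron--Martin space is $\HH=\bigoplus_i\HH^{(i)}$. The following condition is assumed throughout.

\begin{condition}\label{cond:standing}
The space $\HH$ embeds continuously in $\mathcal C^q$. Moreover, either the paths of $J$ have finite $p_0$-variation for some $p_0<2$, or its covariance has finite two-dimensional $\rho$-variation for some $\rho<p/2$.
\end{condition}

These are Conditions 2.8 and 3.2 of \cite{CCI}. In the Young case one may take $q=p_0$ and $p$ close to $2$. The process then has a canonical lift $\bJ$, the limit of its piecewise linear approximations, and $\|\bJ\|_{p;[0,T]}$ has a Gaussian tail. For almost every $\omega$,
\begin{equation}\label{eq:shift}
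\bJ(\omega+h)=T_h\bJ(\omega)\qquad\text{for all }h\in\HH ;
\end{equation}
see \cite[Chapter 15]{FV}. We also use the estimate of Cass, Litterer and Lyons \cite[Theorem 6.3]{CLL} (see also \cite{FR}):
\begin{equation}\label{eq:CLL}
\QQ(\mathcal N(\bJ)>r)\le C\exp(-c\,r^{2/q}),\qquad r>0 .
\end{equation}
Since $q<2$, the bounds of Lemma~\ref{lem:bounds} have moments of all orders when $\bx=\bJ$.

\section{Setup and statement of the results}\label{sec:setup}

We construct the system under the reference measure $\QQ$. Let $x_0$ be a random variable in $\R^{d_X}$, let $B$ be a Gaussian process in $\R^{d_B}$, and let $W$ be a Brownian motion in $\R^{d_Y}$, all three independent. Put $Y_t=\int_0^tK(t,s)\,dW_s$, $J=(B,Y)$ and $d=d_B+d_Y$. The case $d_Y=0$ is allowed.

\begin{condition}\label{cond:coeff}
The functions $b,\sigma_1,\dots,\sigma_{d_B},\bar\sigma_1,\dots,\bar\sigma_{d_Y}:\R^{d_X+d_Y}\to\R^{d_X}$ and $f:\R^{d_X+d_Y}\to\R^{d_Y}$ are of class $C_b^\infty$.
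\end{condition}

This condition is also assumed throughout. Let $Z=(X,Y)$ solve \eqref{eq:rde} with $\bx=\bJ$, initial value $z_0=(x_0,0)$, and
\[
V_0=(b,0),\qquad V_i=(\sigma_i,0)\quad(1\le i\le d_B),\qquad V_{d_B+j}=(\bar\sigma_j,e_j)\quad(1\le j\le d_Y).
\]
Let $\mathcal F_t$ be the completion of $\sigma(x_0,B,(W_s)_{s\le t})$, and define
\[
\Lambda_t:=\exp\Bigl(\int_0^tf(Z_s)\cdot dW_s-\frac12\int_0^t|f(Z_s)|^2\,ds\Bigr),\qquad d\PP:=\Lambda_T\,d\QQ .
\]
By Girsanov's theorem, $U_t:=Y_t-\int_0^tK(t,s)f(Z_s)\,ds$ is under $\PP$ a Volterra process with kernel $K$, independent of $(x_0,B)$. For $b=\bar\sigma=0$ this is the system \eqref{eq:CCI}, as constructed in \cite{CCI}. Bayes' rule gives the Kallianpur--Striebel formula
\[
\pi_t(\phi)=\frac{\tilde\pi_t(\phi)}{\tilde\pi_t(1)},\qquad\tilde\pi_t(\phi):=\E^\QQ[\phi(X_t)\Lambda_t\mid\mathcal Y_t].
\]

For $1\le i\le d_B$, the fields $\ad_wV_i$ and $\Phi_s^*V_i$ have no $y$-component, and we regard their values as vectors in $\R^{d_X}$. The partial H\"ormander condition is measured by
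\[
\hh_N(z):=\min_{\lambda\in\R^{d_X},\,|\lambda|=1}\ \max_{1\le i\le d_B,\ |w|\le N}|\langle\lambda,\ad_wV_i(z)\rangle| .
\]
We write $\hh_N^\circ(z)$ when the maximum is restricted to words without the letter $0$. If $\bar\sigma=0$, then $[V_{d_B+j},S]=\partial_{y_j}S$, so the bracket condition of \cite[Condition 7.3]{CCI} says that $\hh^\circ_N(z_0)>0$ for some $N$.

Let $\HH_B:=\bigoplus_{i\le d_B}\HH^{(i)}$. For a closed subspace $E\subseteq\HH_B$ with orthonormal basis $(\mathfrak e_l)$, put
\[
\Upsilon_t^E:=\sum_lD_{\mathfrak e_l}X_t\otimes D_{\mathfrak e_l}X_t .
\]
The partial Malliavin matrix is $\Upsilon_t:=\Upsilon_t^{\HH_B}$. Our first theorem needs only the non-degeneracy condition of \cite{CFV}.

\begin{condition}[Non-degeneracy]\label{cond:nondeg}
Let $1\le i\le d$ and let $\varphi$ be a continuous function of finite $p$-variation. If $\int_0^T\varphi\,dh=0$ for all $h\in\HH^{(i)}$, then $\varphi=0$.
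\end{condition}

\begin{theorem}[Existence of the conditional density]\label{thm:ac}
Assume Condition~\ref{cond:nondeg}, and suppose that $\sup_N\hh_N(z_0)>0$ almost surely. Then, almost surely, $\Upsilon_T$ is invertible and $\pi_T$ is absolutely continuous with respect to Lebesgue measure.
\end{theorem}

Some hypothesis on the noise is unavoidable, as $X=B$ shows when $B$ is a Brownian bridge. Smoothness depends on a comparison between two quantities: the size of the noise at small times, and the cost of moving it on a short interval.

\begin{condition}[Size of the noise, with exponent $\beta>0$]\label{cond:size}
For all $0<\delta\le1\wedge T$ and $r>0$,
\[
\QQ\bigl(\|\bJ\|_{p;[0,\delta]}>r\bigr)\le C\exp(-c\,r^2\delta^{-2\beta}).
\]
\end{condition}

This holds with $\beta=H$ for an $H$-self-similar process and with $\beta=1$ for a process with $C^1$ paths. It holds with $\beta=1/p$ if the $1/p$-H\"older norm of $\bJ$ has a Gaussian tail, as it does in the setting of \cite{CHLT}.

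\begin{definition}
A \emph{ramp} on an interval $[s,t]$ is a continuous non-decreasing function on $[0,T]$ which equals $0$ on $[0,s]$ and $1$ on $[t,T]$. Fix $t_0\in(0,T]$. For $0<\delta\le t_0$ and $\eta\ge0$, let
\[
\cc(\delta,\eta):=\max_{1\le i\le d}\ \sup_{I\subseteq[0,t_0],\,|I|=\delta}\inf\bigl\{\|h\|_{\HH^{(i)}}:\ \|h-g\|_q\le\eta\text{ for some ramp }g\text{ on }I\bigr\}.
\]
\end{definition}

The function $\cc$ is non-increasing in both variables.

\begin{condition}[Cost of ramps, with exponent $a>0$]\label{cond:ramp}
As $\delta\to0$,
\[
\log^+\cc\bigl(\delta,\exp(-\delta^{-qa})\bigr)=o(\delta^{-2a}).
\]
\end{condition}

We say that the cost is \emph{polynomial} if $\cc(\delta,\eta)\le C(\delta\eta)^{-C}$ for small $\delta,\eta>0$. Since $q<2$, Condition~\ref{cond:ramp} then holds for every $a>0$.

\begin{theorem}[Smooth conditional density]\label{thm:smooth}
Assume Condition~\ref{cond:size} with exponent $\beta$. Suppose that one of the following holds for some $N\in\mathbb N$ and $c_0>0$.
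\begin{enumerate}[label=\textup{(\roman*)}]
\item $\hh^\circ_N(z_0)\ge c_0$ almost surely, and Condition~\ref{cond:ramp} holds with $a=\beta$.
\item $\hh_N(z_0)\ge c_0$ almost surely, and Condition~\ref{cond:ramp} holds with some $a<\beta$.
\item $1/\hh_N(z_0)$ has moments of all orders, and the cost is polynomial.
\end{enumerate}
Then, for every $t\in(0,T]$, the variable $(\det\Upsilon_t)^{-1}$ has moments of all orders. Almost surely $\pi_t$ has a density $\varrho_t\in C_b^\infty(\R^{d_X})$, and $\E^\PP\|\varrho_t\|_{C_b^k}^r<\infty$ for all $k,r\ge1$.
\end{theorem}

To compare this with \eqref{eq:poly}, let $I=[s,t]$ and let $\mathcal G^i_I$ be generated by the increments of $J^i$ within $[0,s]$ and within $[t,T]$. Set
\[
v^i(I):=\operatorname{Var}(J^i_{s,t}\mid\mathcal G^i_I),\qquad v(\delta):=\min_i\inf_{|I|=\delta}v^i(I).
\]
Following \cite{CHLT}, we say that $J$ has \emph{non-negative conditional covariance} if
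\[
\operatorname{Cov}(J^i_{s,t},J^i_{u,u'}\mid\mathcal G^i_I)\ge0\qquad\text{whenever }[u,u']\subseteq I=[s,t].
\]
In that case $\cc(\delta,0)\le v(\delta)^{-1/2}$ by Proposition~\ref{prop:examples}. Condition~\ref{cond:ramp} then follows from $\log(1/v(\delta))=o(\delta^{-2a})$. The next theorem shows that the resulting rates in (i) and (ii) cannot be improved.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\beta>0$ and $T=1$. There are two systems, with $x_0=0$ and $f=\bar\sigma=0$, for which $\pi_1$ has no locally bounded density. Both satisfy Conditions~\ref{cond:standing}, \ref{cond:coeff} and \ref{cond:nondeg}, and Condition~\ref{cond:size} with exponent $\beta$. In both, $J$ has non-negative conditional covariance, and each component is a Volterra process with the same filtration as its Brownian motion. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item in the first, the components of $J$ have the same law, $b=0$, $\sigma(z_0)$ is the identity matrix, and $\log(1/v(\delta))=O(\delta^{-2\beta})$;
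\item in the second, $\hh_1(z_0)>0$ and $\log(1/v(\delta))=o(\delta^{-2\beta})$.
\end{enumerate}
\end{theorem}

The components of the noise in (b) have different laws. Theorem~\ref{thm:sharp} concerns the rate in $\delta$. We do not claim that Condition~\ref{cond:ramp} is necessary for each individual process, or that the accuracy $\exp(-\delta^{-qa})$ is optimal.

\begin{remark}[Relation with {\cite[Theorem 7.10]{CCI}}]
That theorem assumes one of two alternatives, \cite[Condition 7.4]{CCI}. Alternative (A), read with increments as in \cite{CHLT}, from which it is taken, gives polynomial cost. Alternative (B) cannot hold with the exponents stated there (Remark~\ref{rem:B}); the fractional processes for which it was intended have polynomial cost. The proof in \cite{CCI} uses the H\"older estimates of \cite{CHLT}, whose setting gives Condition~\ref{cond:size}.

That proof also uses a deterministic lower bound on the brackets at $z_0$. Some quantitative bound is indeed needed when $x_0$ is random. Take $dX=\sin(X)\,dB$, $f=0$, and $x_0\in(0,1)$ with $\QQ(x_0\le\eps)=\sqrt\eps$. Then $|X_t|\le x_0e^{|B_t|}$, so $X_t$ has no locally bounded density.
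\end{remark}

\section{Higher variations of the Malliavin derivative}\label{sec:variations}

Fix $z\in\R^{d_X+d_Y}$ and a unit vector $\lambda\in\R^{d_X}$. For $k_0\in\mathcal C^q$ with values in $\R^{d_B}\times\{0\}$, and for $k_1,\dots,k_n\in\mathcal C^q$ with values in $\R^d$, define
\begin{align*}
\Gamma(\bx)[k_0]&:=\sum_{i=1}^{d_B}\int_0^T\langle\lambda,\Phi_s^*V_i(z)\rangle\,dk_0^i(s),\\
\Gamma(\bx)[k_0;k_1,\dots,k_n]&:=D_{k_1}\cdots D_{k_n}\Gamma(\bx)[k_0].
\end{align*}
The matrix $\partial_z\Phi_s(z)$ is block triangular. Let $\mathcal J_s$ be its invertible $d_X\times d_X$ signal block. For $z=z_0$, (R3) gives
\begin{equation}\label{eq:reduced}
\Gamma(\bJ)[k_0]=\langle\lambda,\mathcal J_T^{-1}D_{k_0}X_T\rangle .
\end{equation}
By Lemma~\ref{lem:bounds} and Taylor's formula, the integrand in $\Gamma$ is smooth in $p$-variation norm along any finite-dimensional family of translations. We may therefore differentiate under the integral. Young's inequality gives
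\begin{equation}\label{eq:Gbound}
|\Gamma(T_k\bx)[k_0;k_1,\dots,k_n]|\le e^{C_n\mathcal N(\bx)}\prod_{j=0}^n\|k_j\|_q\qquad\text{if }\|k\|_q\le1 .
\end{equation}

\begin{definition}
A \emph{frame} $\bk$ of order $n\ge0$ and width $m\ge1$ consists of paths $k_0^\alpha$, for $\alpha\in[1:m]^n$, and $k_j^l$, for $j\in[1:n]$ and $l\in[1:m]$. All belong to $\mathcal C^q$, and the $k_0^\alpha$ take values in $\R^{d_B}\times\{0\}$. For $\xi_j\in\R^m$ put $k_j(\xi_j):=\sum_l\xi_j^lk_j^l$, and define
\begin{align*}
F_\bk(\bx)&:=\bigl(\Gamma(\bx)[k_0^\alpha]\bigr)_\alpha,\\
\nu_\bk(\bx)&:=\min_{|\xi_1|=\dots=|\xi_n|=1}\ \max_\alpha\bigl|\Gamma(\bx)[k_0^\alpha;k_1(\xi_1),\dots,k_n(\xi_n)]\bigr| .
\end{align*}
We use the maximum norm for $\xi_j$ and for $F_\bk$. When $n=0$ there is a single $\alpha$, and $\nu_\bk=|F_\bk|$.
\end{definition}

Thus $\nu_\bk>0$ means that an $n$-th mixed derivative of $F_\bk$ vanishes only when one of its arguments does.

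Fix $N$, $c_0>0$ and $\theta\in[0,1]$. We call $z$ \emph{admissible at scale $\delta$} if either $\theta=0$ and $\hh_N^\circ(z)\ge c_0$, or $\theta>0$ and $\hh_N(z)\ge\delta$. The essential feature of the next result is that the order of the frame is bounded independently of its width.

\begin{proposition}\label{prop:frame}
There is an integer $n_*=n_*(N,\theta)$ such that, for every $m\ge1$, there are $M\in\mathbb N$, $\kappa\in(0,1)$ and $C$ with the following property. Let $\delta\le\kappa\wedge T$, let $z$ be admissible at scale $\delta$, and let $|\lambda|=1$. For $i\in[1:d]$ and $\iota\in[1:M]$, let $g_{i,\iota}$ be any ramp on
\[
I_\iota:=\Bigl[\frac{(2\iota-1)\delta}{2M},\frac{\iota\delta}{M}\Bigr].
\]
Then there is a frame $\bk$ of order $n\le n_*$ and width $m$ such that
\[
\nu_\bk(\bx)\ge\delta^{N+2}\qquad\text{for every }\bx\text{ with }\|\bx\|_{p;[0,\delta]}\le\kappa\delta^\theta .
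\]
Its elements are linear combinations of the paths $g_{i,\iota}e_i$, with coefficients bounded by $C$.
\end{proposition}

\begin{proof}
\emph{Step 1: a dominant bracket.} Put $V_{i,r}:=(\ad_0)^rV_i/r!$. We claim that there are integers $L,n_*$, depending only on $N$ and $\theta$, with the following property. Given $z,\lambda,\delta$, there are $n\le n_*$ and pairs $(i_j,r_j)\in[1:d]\times[0:L]$, $0\le j\le n$, with $i_0\le d_B$, such that
\[
\mu:=\delta^{r_0+\dots+r_n}\langle\lambda,[V_{i_1,r_1},\dots,V_{i_n,r_n},V_{i_0,r_0}](z)\rangle
\]
satisfies $|\mu|\ge c\delta^{N+1}$. Moreover, for every $\bx$ as in the statement, every permutation $\tau$ of $[1:n]$ and every $u\in[0,\delta]^{n+1}$,
\begin{equation}\label{eq:dominant}
\Bigl|\bigl\langle\lambda,[\Phi^*_{u_{\tau(1)}}V_{i_{\tau(1)}},\dots,\Phi^*_{u_{\tau(n)}}V_{i_{\tau(n)}},\Phi^*_{u_0}V_{i_0}](z)\bigr\rangle-P_\tau(u/\delta)\Bigr|\le e(\kappa)|\mu| .
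\end{equation}
Here $P_\tau$ is a polynomial of degree at most $L$ in each variable, and $e(\kappa)\to0$ as $\kappa\to0$. If $\mu_\tau$ is the coefficient of $\prod_j(u_j/\delta)^{r_j}$ in $P_\tau$, then $\mu_{\mathrm{id}}=\mu$. Neither $c$ nor $e$ depends on $z,\lambda,\delta$ or $m$.

If $\theta=0$, take $L=0$ and $n_*=N$, and choose a bracket with $|\mu|\ge c_0$. Lemma~\ref{lem:taylor} gives $\|\Phi_u^*V_i-V_i\|_{C_b^N}\le C\kappa$. Hence \eqref{eq:dominant} holds with constant polynomials and $e(\kappa)=C\kappa$.

Now let $\theta>0$ and put $\varpi:=\delta^{\theta/2}$. Both $\delta$ and $\|\bx\|_{p;[0,\delta]}$ are at most $\varpi^2$. Take $L=n_*=\lceil2(N+1)/\theta\rceil$, and let
\[
\mathfrak b(n,r):=\max\{|\langle\lambda,\ad_wV_i(z)\rangle|:\ 1\le i\le d_B,\ n(w)=n,\ r(w)=r\}.
\]
Choose $(n,r)$ to maximise $\mathfrak b(n,r)\delta^r\varpi^n$ subject to $n+r\le L$, and put $\mu_0:=\mathfrak b(n,r)\delta^r$. Admissibility gives
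\begin{equation}\label{eq:mu0}
\mu_0\varpi^n\ge\delta^{N+1}\ge\varpi^L .
\end{equation}
Since $\ad_0$ is a derivation, a bracket that realises $\mathfrak b(n,r)$ is a linear combination, with bounded coefficients, of brackets $[V_{i_1,r_1},\dots,V_{i_n,r_n},V_{i_0,r_0}]$ with $\sum_jr_j=r$. One of them has $|\mu|\ge c\mu_0$, and we fix it.

For $j\ge1$ and $r'\ge0$ in any bounded range,
\begin{equation}\label{eq:subleading}
\mathfrak b(n+j,r')\,\delta^{r'}\varpi^{2j}\le C\varpi\mu_0 .
\end{equation}
If $n+j+r'\le L$, this follows from maximality. Otherwise the left side is at most $C\varpi^{r'+2j}\le C\varpi^{L-n+1}$, and we use \eqref{eq:mu0}.

Expand each entry of the bracket in \eqref{eq:dominant} to order $L$ by Lemma~\ref{lem:taylor}. The terms in which all the words consist of zeros form $P_\tau$. The terms that contain a remainder are at most $C\varpi^{L+1}\le C\varpi\mu_0$. In any other term, the words contain in total $j\ge1$ non-zero letters and $r'$ zeros. Its scalar coefficient is then at most $C\delta^{r'}\varpi^{2j}$. By the Jacobi identity, its vector field is an integer combination of fields $\ad_wV_{i_0}$ with $n(w)=n+j$ and $r(w)=r'$. So \eqref{eq:subleading} applies, and \eqref{eq:dominant} holds with $e(\kappa)=C\kappa^{\theta/2}$.

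\emph{Step 2: the frame.} Let $M:=m^{n_*}(2n_*+1)(L+1)$. Group the intervals $I_\iota$ into \emph{slots} of $L+1$ consecutive intervals, and group the slots into \emph{blocks} of $2n+1$ consecutive slots. Label the first $m^n$ blocks by $\alpha\in[1:m]^n$. Label the slots of block $\alpha$, in order of time, by
\[
(\alpha,1),\dots,(\alpha,n),\ (\alpha,0),\ (\alpha,-n),\dots,(\alpha,-1).
\]
For the slot $(\alpha,j)$, let $G_{\alpha,j}$ be the linear combination of the $L+1$ ramps $g_{i_{|j|},\iota}$ of that slot for which
\begin{equation}\label{eq:moments}
\int(u/\delta)^r\,dG_{\alpha,j}(u)=\mathbf 1_{\{r=r_{|j|}\}},\qquad 0\le r\le L .
\end{equation}
The matrix of this linear system has entries in $[0,1]$. Its determinant is an average of Vandermonde determinants at increasing points with gaps at least $1/(2M)$, so it is at least $(2M)^{-L(L+1)/2}$. The solution therefore exists, and its coefficients are bounded in terms of $M$ and $L$. Define
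\[
k_0^\alpha:=G_{\alpha,0}\,e_{i_0},\qquad k_j^l:=\sum_{\alpha:\,\alpha_j=l}(G_{\alpha,j}-G_{\alpha,-j})\,e_{i_j}.
\]

\emph{Step 3: nonsingularity.} Let $|\xi_1|=\dots=|\xi_n|=1$, and expand $\Gamma(\bx)[k_0^\alpha;k_1(\xi_1),\dots,k_n(\xi_n)]$ by multilinearity. A term is obtained by choosing, for each $j\in[1:n]$, one slot $(\alpha',\pm j)$, which carries the weight $\pm\xi_j^{\alpha'_j}$. The term vanishes unless all the chosen slots precede $(\alpha,0)$. If they do, let $\tau$ be their order in time. By \eqref{eq:higher}, \eqref{eq:dominant} and \eqref{eq:moments}, the term equals $\mu_\tau$ times the product of the weights, with an error of at most $C_me(\kappa)|\mu|$.

To sum the main terms, take non-commuting symbols $A_1,\dots,A_n$, and set to zero every monomial in which a symbol is repeated. Form the product, in order of time, of the factors $1\pm\xi_j^{\alpha'_j}A_j$ over all slots $(\alpha',\pm j)$ with $j\ge1$ that precede $(\alpha,0)$. The sum of the main terms is obtained from the part of degree $n$ by replacing $A_{\tau(1)}\cdots A_{\tau(n)}$ with $\mu_\tau$. Since $(1+xA_j)(1-xA_j)=1$, each complete block contributes the factor $1$. The product is therefore $(1+\xi_1^{\alpha_1}A_1)\cdots(1+\xi_n^{\alpha_n}A_n)$, and
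\[
\Bigl|\Gamma(\bx)[k_0^\alpha;k_1(\xi_1),\dots,k_n(\xi_n)]-\mu\prod_{j=1}^n\xi_j^{\alpha_j}\Bigr|\le C_me(\kappa)|\mu| .
\]
Choose $\alpha$ with $|\xi_j^{\alpha_j}|=1$ for all $j$. For small $\kappa$ we obtain $\nu_\bk(\bx)\ge|\mu|/2\ge\delta^{N+2}$.
\end{proof}

\section{A sublevel set estimate}\label{sec:sublevel}

We now show that a nonsingular derivative makes sublevel sets small, with an exponent proportional to the width. The first lemma is a vector-valued form of the argument with rectangles in \cite{CCW}.

\begin{lemma}\label{lem:box}
Let $n,m\ge1$, and let $F$ be a smooth map from the cube $([0,r]^m)^n$ to a finite-dimensional normed space. Suppose that there are $\nu>0$ and an $n$-linear map $\Theta$ such that
\[
|\Theta(\zeta_1,\dots,\zeta_n)|\ge\nu\prod_j|\zeta_j|\quad\text{for all }\zeta,\qquad\|\partial_{\xi_1}\cdots\partial_{\xi_n}F(\xi)-\Theta\|\le\nu/2\quad\text{for all }\xi .
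\]
Then the proportion of the cube on which $|F|\le\eps$ is at most $C_{n,m}(\eps/(\nu r^n))^{m/(n2^n)}$.
\end{lemma}

\begin{proof}
Call this proportion $s$. Let $\xi_j^0,\xi_j^1$, for $j\in[1:n]$, be independent and uniform on $[0,r]^m$. Applying the Cauchy--Schwarz inequality once in each of the $n$ variables shows that, with probability at least $s^{2^n}$, we have $|F|\le\eps$ at all $2^n$ points $(\xi_1^{\omega_1},\dots,\xi_n^{\omega_n})$, $\omega\in\{0,1\}^n$.

Put $\zeta_j:=\xi_j^1-\xi_j^0$. The alternating sum of $F$ over these points is an average of $\partial_{\xi_1}\cdots\partial_{\xi_n}F(\cdot)(\zeta_1,\dots,\zeta_n)$. Its norm is therefore at least $\frac\nu2\prod_j|\zeta_j|$. On the event above, some $j$ thus has $|\zeta_j|\le(2^{n+1}\eps/\nu)^{1/n}$. This has probability at most $C(\eps/(\nu r^n))^{m/n}$.
\end{proof}

Given $n_*$, let $A:=\max(1,n_*2^{n_*+1})$ and $\mathcal R(\bx):=e^{C_*\mathcal N(\bx)}$. Here $C_*$ is so large that $\mathcal R(\bx)$ dominates $|\mathcal J_T^{-1}|$ and the factor in \eqref{eq:Gbound} for every $n\le n_*+1$.

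\begin{proposition}\label{prop:sublevel}
For every $m\ge1$ there is a constant $C$ with the following property. Let $R\ge1$, and let $\bk$ be a frame of order $n\le n_*$ and width $m$, whose elements belong to $\HH$ and have $\HH$-norm at most $R$. Then, for all $z$, all unit vectors $\lambda$ and all $\eps\in(0,1)$,
\[
\QQ\bigl(|F_\bk(\bJ)|\le\eps,\ \nu_\bk(\bJ)\ge R^{-1},\ \mathcal R(\bJ)\le R\bigr)\le CR^C\eps^{m/A}.
\]
\end{proposition}

\begin{proof}
If $n=0$, the event is empty unless $\eps R\ge1$, and then the bound is trivial. Let $n\ge1$ and write the event as $\{\bJ\in\mathcal A\}$. Put $k(\xi):=\sum_jk_j(\xi_j)$ for $\xi\in([0,r]^m)^n$, where $r:=cR^{-n-4}$. If $c$ is small, then $\|k(\xi)\|_\HH\le1$ and $\|k(\xi)-k(\xi')\|_q\le1$ on this cube. The Cameron--Martin formula, \eqref{eq:shift} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CM}
\QQ(\bJ\in\mathcal A)^2\le e\,\QQ(T_{k(\xi)}\bJ\in\mathcal A).
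\end{equation}

Fix $\bx$, and suppose that $\bx^*:=T_{k(\xi^*)}\bx\in\mathcal A$ for some $\xi^*$ in the cube. Let $F(\xi):=F_\bk(T_{k(\xi)}\bx)$ and $\Theta:=\partial_{\xi_1}\cdots\partial_{\xi_n}F(\xi^*)$. Then $\Theta$ satisfies the first hypothesis of Lemma~\ref{lem:box} with $\nu=R^{-1}$. By \eqref{eq:Gbound} at $\bx^*$, the derivatives of $F$ of order $n+1$ are at most $CR^{n+3}$ on the cube. The second hypothesis follows if $c$ is small.

For every $\bx$, the proportion of $\xi$ with $T_{k(\xi)}\bx\in\mathcal A$ is thus at most $CR^C\eps^{m/(n2^n)}$. Average \eqref{eq:CM} over the cube and take the square root.
\end{proof}

\section{Analysis of the conditional density}\label{sec:density}

Both proofs use the following decomposition. Let $\mathfrak e_1,\dots,\mathfrak e_D$ be orthonormal in $\HH_B$, and let $\gamma=(\gamma_1,\dots,\gamma_D)$ be their Paley--Wiener integrals. By \eqref{eq:shift},
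\begin{equation}\label{eq:slice}
\bJ=T_{\sum_l\gamma_l\mathfrak e_l}\bJ^\perp,
\end{equation}
where $\bJ^\perp$ is the lift of $J-\sum_l\gamma_l\mathfrak e_l$. The vector $\gamma$ is standard Gaussian and independent of $(\bJ^\perp,W,x_0)$. Once these are fixed, $Y$ is fixed and each $Z_s$ is a smooth function of $\gamma$.

\subsection{Existence of the density}

Non-degeneracy allows us to move any frame into the Cameron--Martin space.

\begin{lemma}\label{lem:replace}
Assume Condition~\ref{cond:nondeg}, and fix $\bx,z,\lambda$. For every frame $\bk$ there is a frame $\bk'$ of the same order and width, with elements in $\HH$, such that $\nu_{\bk'}(\bx)=\nu_\bk(\bx)$.
\end{lemma}

\begin{proof}
Let $\varphi_1,\dots,\varphi_D$ be continuous and of finite $p$-variation, and let $k\in\mathcal C^q$ be scalar. For each $i$ there is $h\in\HH^{(i)}$ with $\int\varphi_l\,dh=\int\varphi_l\,dk$ for all $l$. Indeed, suppose that $y\in\R^D$ is orthogonal to all the vectors $(\int\varphi_l\,dh)_l$. Then $\sum_ly_l\varphi_l=0$ by Condition~\ref{cond:nondeg}, so $y$ is also orthogonal to $(\int\varphi_l\,dk)_l$.

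Next, as a function of any one argument $k_j$, the form $\Gamma(\bx)[k_0;k_1,\dots,k_n]$ equals $\int_0^T\varphi\cdot dk_j$ for some continuous $\varphi$ of finite $p$-variation. For $j=0$ this is Lemma~\ref{lem:bounds}. For $j\ge1$, apply \eqref{eq:first} in the direction $k_j$, write the bracket in coordinates, and apply Leibniz' rule in the other directions. We get a finite sum of terms
\[
\int_0^T\psi_s\Bigl(\int_0^s\psi'_u\,dk_j^{i'}(u)\Bigr)dk_0^i(s)=\int_0^T\psi'_u\Bigl(\int_u^T\psi_s\,dk_0^i(s)\Bigr)dk_j^{i'}(u).
\]
The functions $\psi,\psi'$ are continuous and of finite $p$-variation by Lemma~\ref{lem:bounds}, and the equality is integration by parts for Young integrals.

Now take $j=0,\dots,n$ in turn. Replace each element of the frame with lower index $j$, component by component, by an element of $\HH$, keeping zero components zero. By the two preceding paragraphs, this can be done without changing any of the finitely many numbers $\Gamma(\bx)[k_0^\alpha;k_1^{l_1},\dots,k_n^{l_n}]$.
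\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
To prove invertibility, we may condition on $x_0$ and fix $z$ and $N$ with $\hh_N(z)>0$. Take $\theta:=1/(2p)$, let $n_*$ and $A$ be as above, and choose $m>Ad_X$.

We first show that, for every $\bx$ and $\lambda$, some frame of width $m$ and order at most $n_*$ has $\nu_\bk(\bx)>0$. Choose $s_0>0$ such that $\hh_N(\Phi_s(z))\ge\hh_N(z)/2$ for $s\le s_0$. Divide $[0,s_0]$ into equal intervals of small length $\delta$. By superadditivity, one of them satisfies
\[
\|\bx\|_{p;[s,s+\delta]}\le(\delta/s_0)^{1/p}\|\bx\|_{p;[0,T]}\le\kappa\delta^\theta .
\]
Apply Proposition~\ref{prop:frame} to the equation restarted at time $s$ from $\Phi_s(z)$, with the unit vector proportional to $(\mathcal J_s^{-1})^\top\lambda$. On paths that vanish on $[0,s]$, the forms $\Gamma$ of the original and restarted equations differ by a positive factor. This gives the frame. By Lemma~\ref{lem:replace} and \eqref{eq:Gbound}, its elements may be taken from fixed countable dense subsets of $\HH_B$ and $\HH$.

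If $\Upsilon_T$ is singular, then by \eqref{eq:reduced} there is a unit vector $\lambda$ with $\Gamma(\bJ)[h]=0$ for all $h\in\HH_B$. This event is therefore contained in a countable union of events
\[
\bigl\{\mathcal R(\bJ)\le R,\ \text{and for some unit }\lambda,\ F_\bk(\bJ)=0\text{ and }\nu_\bk(\bJ)\ge2/R\bigr\},
\]
where $R$ also bounds the $\HH$-norms of the elements of $\bk$. On $\{\mathcal R\le R\}$, both $F_\bk$ and $\nu_\bk$ are Lipschitz in $\lambda$ with a deterministic constant. Cover the unit sphere by $O(\eps^{-d_X})$ balls of radius $\eps$, and apply Proposition~\ref{prop:sublevel} at their centres. The displayed event has probability $O(\eps^{m/A-d_X})$ as $\eps\to0$, so it is null.

We conclude as in the Bouleau--Hirsch criterion \cite{BoH}. Let $(\mathfrak e_l)$ be an orthonormal basis of $\HH_B$. Almost surely there is a $D$ such that $D_{\mathfrak e_1}X_T,\dots,D_{\mathfrak e_D}X_T$ span $\R^{d_X}$. On the set where a smooth map is a submersion, preimages of null sets are null. Hence \eqref{eq:slice} and Fubini's theorem give $\QQ((Y,X_T)\in\mathcal B)=0$ for every Borel set $\mathcal B$ whose section at $Y$ is almost surely Lebesgue null. So the law of $(Y,X_T)$ is absolutely continuous with respect to the product of the law of $Y$ and Lebesgue measure. The same holds under the equivalent measure $\PP$, which proves the theorem.
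\end{proof}

\subsection{Smoothness of the density}

The hypotheses of Theorem~\ref{thm:smooth} remain true when $[0,T]$ is replaced by $[0,t]$ and $t_0$ by $t_0\wedge t$. We therefore take $t=T$. The next estimate uses only a bounded number of Cameron--Martin directions.

\begin{proposition}\label{prop:smallball}
Under the hypotheses of Theorem~\ref{thm:smooth}, for every $\ell\ge1$ there are $C$ and $D$ with the following property. For each $\eps\in(0,1)$ there is a subspace $E\subseteq\HH_B$, of dimension at most $D$, such that
\[
\QQ\bigl(\lambda_{\min}(\Upsilon_T^E)\le\eps^4\bigr)\le C\eps^\ell .
\]
\end{proposition}

\begin{proof}
Take $\theta=0$ in case (i), $\theta=1\wedge(\beta-a)$ in case (ii), and $\theta=1\wedge(\beta/2)$ in case (iii). This fixes $n_*$ and $A$. Choose $m\ge A(\ell+d_X+1)$, and let $M,\kappa$ be given by Proposition~\ref{prop:frame}. It suffices to treat small $\eps$.

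Let $\delta$ and $n_0$ be parameters, to be chosen so that $\delta\to0$ as $\eps\to0$. Put $\eta:=\delta^{N+3}e^{-C_*n_0}$ and
\[
\Omega_0:=\bigl\{z_0\text{ is admissible at scale }\delta,\ \|\bJ\|_{p;[0,\delta]}\le\kappa\delta^\theta,\ \mathcal N(\bJ)\le n_0\bigr\}.
\]
Choose ramps $g_{i,\iota}$ on $I_\iota$ and elements $h_{i,\iota}\in\HH^{(i)}$ with
\[
\|h_{i,\iota}-g_{i,\iota}\|_q\le\eta,\qquad\|h_{i,\iota}\|_{\HH^{(i)}}\le1+\cc(\delta/(2M),\eta).
\]
Let $E$ be the span of the $h_{i,\iota}e_i$ with $i\le d_B$. Put $R:=C_0(1+\cc(\delta/(2M),\eta))/\eta$, with $C_0$ a large constant.

Condition on $x_0$, and fix $\lambda$. In the frame given by Proposition~\ref{prop:frame}, replace each $g_{i,\iota}$ by $h_{i,\iota}$. The new frame $\bk$ is deterministic, and its elements have $\HH$-norm at most $R$. On $\Omega_0$ we have $\mathcal R(\bJ)\le R$, and \eqref{eq:Gbound} gives
\[
\nu_\bk(\bJ)\ge\delta^{N+2}-Ce^{C_*n_0}\eta\ge\tfrac12\delta^{N+2}\ge R^{-1}.
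\]
Moreover $|F_\bk(\bJ)|\le C\mathfrak m(\lambda)$, where $\mathfrak m(\lambda):=\max_{i\le d_B,\,\iota}|\Gamma(\bJ)[h_{i,\iota}e_i]|$. Proposition~\ref{prop:sublevel} yields
\[
\QQ(\Omega_0,\ \mathfrak m(\lambda)\le2\eps)\le CR^C\eps^{m/A}.
\]
On $\Omega_0$ the function $\mathfrak m$ is $CR^2$-Lipschitz. A net of the unit sphere with mesh $\eps/(CR^2)$ therefore gives, for some constant $C_1\ge2$,
\[
\QQ\Bigl(\Omega_0,\ \min_{|\lambda|=1}\mathfrak m(\lambda)\le\eps\Bigr)\le CR^{C_1}\eps^{\ell+1}.
\]
By \eqref{eq:reduced}, on $\Omega_0$ we have $\lambda_{\min}(\Upsilon^E_T)^{1/2}\ge R^{-2}\min_\lambda\mathfrak m(\lambda)$. It remains to choose $\delta$ and $n_0$ so that
\begin{equation}\label{eq:goal}
\QQ(\Omega_0^c)\le C\eps^\ell\qquad\text{and}\qquad R^{C_1}\le\eps^{-1}.
\end{equation}

In cases (i) and (ii), let $\delta^{-2a}=C_2\log(1/\eps)$ and $n_0=\delta^{-qa}$. Then $z_0$ is almost surely admissible for small $\eps$. Since $\beta-\theta\ge a$, Condition~\ref{cond:size} and \eqref{eq:CLL} give $\QQ(\Omega_0^c)\le C\exp(-c\kappa^2\delta^{-2a})$. This is at most $C\eps^\ell$ if $C_2$ is large. Since $q<2$, we have $1/\eta=\eps^{-o(1)}$. Finally, if $\delta'=c'\delta$ for a small constant $c'\le1/(2M)$, then $\eta\ge\exp(-(\delta')^{-qa})$. By monotonicity and Condition~\ref{cond:ramp},
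\[
\cc(\delta/(2M),\eta)\le\exp\bigl(o(\delta^{-2a})\bigr)=\eps^{-o(1)}.
\]
Thus $R=\eps^{-o(1)}$, and \eqref{eq:goal} holds.

In case (iii), let $\delta=\eps^s$ and $n_0=s\log(1/\eps)$. For every $s>0$, the probability of $\Omega_0^c$ decays faster than any power of $\eps$, by Markov's inequality, Condition~\ref{cond:size} and \eqref{eq:CLL}. Polynomial cost gives $R\le C\eps^{-Cs}$, so \eqref{eq:goal} holds if $s$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Since $\Upsilon_T\ge\Upsilon_T^E$, Proposition~\ref{prop:smallball} gives the inverse moments. We claim that, for all $\ell,r\ge1$,
\begin{equation}\label{eq:fourier}
\bigl\|\tilde\pi_T(e^{i\zeta\cdot})\bigr\|_{L^r(\QQ)}\le C(1+|\zeta|)^{-\ell},\qquad\zeta\in\R^{d_X}.
\end{equation}
For a partition $(t_j)$ of $[0,T]$, let
\[
\Lambda':=\exp\Bigl(\sum_jf(Z_{t_j})\cdot W_{t_j,t_{j+1}}-\frac12\sum_j|f(Z_{t_j})|^2(t_{j+1}-t_j)\Bigr).
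\]
As $f$ is bounded, $\Lambda'$ is bounded in every $L^r$, and it converges there to $\Lambda_T$ as the mesh tends to zero. Any iterated derivative of $f(Z_{t_j})$ along unit vectors of $\HH_B$ is $\mathcal F_{t_j}$-measurable. Its moments are uniformly bounded by Lemma~\ref{lem:bounds} and \eqref{eq:CLL}. By the Burkholder--Davis--Gundy and H\"older inequalities, the iterated derivatives of $\Lambda'$ along such vectors have moments bounded uniformly in the partition. It is enough to prove \eqref{eq:fourier} with $\Lambda'$ in place of $\Lambda_T$, uniformly in the partition.

Let $|\zeta|$ be large, and put $\eps:=|\zeta|^{-1/4}$ and $\phi:=\zeta\cdot X_T/|\zeta|$. Given $k\ge1$, Proposition~\ref{prop:smallball} provides a subspace $E$ of bounded dimension with $\QQ(\lambda_{\min}(\Upsilon_T^E)\le4\eps^2)\le C\eps^k$. Use \eqref{eq:slice} with an orthonormal basis of $E$, and let $G:=\nabla_\gamma\phi$. Then $\QQ(|G|\le2\eps)\le C\eps^k$.

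Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[4,\infty)$, and write $\chi_\eps:=\chi(|G|^2/\eps^2)$. By H\"older's inequality, $\|\Lambda'(1-\chi_\eps)\|_{L^r}\le C\eps^{k/(2r)}$. For the other part, integrate by parts $k$ times in $\gamma$:
\[
\E_\gamma\bigl[e^{i|\zeta|\phi}\Lambda'\chi_\eps\bigr]=(i|\zeta|)^{-k}\,\E_\gamma\bigl[e^{i|\zeta|\phi}\mathcal L^k(\Lambda'\chi_\eps)\bigr],\qquad
\mathcal L\psi:=\frac{\gamma\cdot G}{|G|^2}\,\psi-\operatorname{div}_\gamma\Bigl(\frac{\psi\,G}{|G|^2}\Bigr).
\]
We have $|G|\ge\eps$ on the support of $\chi_\eps$. Hence $|\mathcal L^k(\Lambda'\chi_\eps)|$ is at most $\eps^{-2k}$ times a polynomial in $|\gamma|$, $\Lambda'$ and the norms of finitely many derivatives of $\phi$ and $\Lambda'$. All of these have bounded moments, which also justifies the integrations by parts for almost every $(\bJ^\perp,W,x_0)$. The left side of \eqref{eq:fourier} is therefore at most $C|\zeta|^{-k/(8r)}+C|\zeta|^{-k/2}$. Since $k$ is arbitrary, \eqref{eq:fourier} follows.

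By Minkowski's inequality, $\int(1+|\zeta|)^k|\tilde\pi_T(e^{i\zeta\cdot})|\,d\zeta$ belongs to every $L^r(\QQ)$. Fourier inversion shows that $\tilde\pi_T$ has a $C_b^\infty$ density whose $C_b^k$ norms have all moments. Finally, $\tilde\pi_T(1)^{-1}\le\E^\QQ[\Lambda_T^{-1}\mid\mathcal Y_T]$ by Jensen's inequality, and $\Lambda_T^{\pm1}$ have all moments. H\"older's inequality gives the assertion for $\varrho_T$ under $\PP$.
\end{proof}

\section{Sharpness of the threshold}\label{sec:sharp}

In both examples the noise has an occasional large piecewise linear movement. With small probability, this movement carries the signal out of the region where the bracket condition holds, and leaves one coordinate very close to zero. The rest of the noise is too weak to spread out the resulting mass.

\subsection{Construction of the noise}

Let $T=1$ and $d_B=2$. For a small $\delta_1>0$, define
\[
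\eps_n:=\exp(-20\,\delta_n^{-2\beta}),\qquad\delta_{n+1}:=\eps_n^{1+2/\beta}.
\]
Let $\varsigma(s):=\eps_n^2s^\beta$ on $(\delta_{n+1},\delta_n]$, and $\varsigma(s):=\eps_1^2s^\beta$ on $(\delta_1,1]$. This function is increasing.

For $i=1,2$ we shall choose a family $\mathcal I^i$ of disjoint closed intervals $G$, with amplitudes $a_G>0$. Each $G$ lies in some $(\delta_{n+1},\delta_n]$ and is then said to have \emph{level} $n$. Each level is finite and has total amplitude at most $2\delta_n^\beta$, and
\begin{equation}\label{eq:amplitudes}
\sum_{G\in\mathcal I^i,\ G\cap[0,\delta]\ne\varnothing}a_G\le C\delta^\beta .
\end{equation}
Let $g_G$ be the linear ramp on $G$, and set
\begin{equation}\label{eq:noise}
B^i_s:=\int_0^s\varsigma(u)\,d\widetilde W^i_u+\sum_{G\in\mathcal I^i}a_G\,\xi^i_G\,g_G(s).
\end{equation}
The Brownian motions $\widetilde W^i$ and the standard Gaussian variables $\xi^i_G$ are all independent. We take for $Y$ an independent copy of $B^1$. The coefficients will not depend on $y$, and $f=0$, so $\pi_1$ is the law of $X_1$.

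\begin{lemma}\label{lem:noise}
The process $J=(B,Y)$ satisfies Condition~\ref{cond:standing} with $\rho=q=1$, Condition~\ref{cond:nondeg}, and Condition~\ref{cond:size} with exponent $\beta$. It has non-negative conditional covariance, and
\begin{equation}\label{eq:vlower}
v^i(I)\ge\int_I\varsigma^2+\sum_{G\in\mathcal I^i,\ G\subseteq I}a_G^2 .
\end{equation}
Each component is a Volterra process with the same filtration as its Brownian motion.
\end{lemma}

\begin{proof}
The rectangular increments of the covariance are non-negative, so it has finite $1$-variation. Hence $\HH$ embeds in $\mathcal C^1$ \cite[Chapter 15]{FV}.

The lift is the translation of a time-changed Brownian rough path by the sum in \eqref{eq:noise}. On $[0,\delta]$, the norm of the former is sub-Gaussian with scale $(\int_0^\delta\varsigma^2)^{1/2}\le\delta^\beta$. The $1$-variation of the latter is sub-Gaussian with scale given by the left side of \eqref{eq:amplitudes}. Condition~\ref{cond:size} follows from (R1).

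Given $\mathcal G^i_I$, the Brownian increments inside $I=[s,t]$ keep their law and are independent of the $\xi^i_G$. These remain mutually independent, because the intervals $G$ are disjoint. Thus, for $[u,u']\subseteq I$,
\[
\operatorname{Cov}(B^i_{s,t},B^i_{u,u'}\mid\mathcal G_I^i)=\int_u^{u'}\varsigma^2+\sum_Ga_G^2\operatorname{Var}(\xi^i_G\mid\mathcal G^i_I)\,(g_G)_{s,t}(g_G)_{u,u'}\ge0 .
\]
The conditional variance of $\xi^i_G$ is one when $G\subseteq I$, which gives \eqref{eq:vlower}. By Proposition~\ref{prop:examples}(a), every interval carries a ramp in $\HH^{(i)}$. This implies Condition~\ref{cond:nondeg}.

On $G$ we have $dB^i=a_G\xi^i_Gg_G'\,ds+\varsigma\,d\widetilde W^i$. Let $\hat\xi$ be the Kalman--Bucy estimate of $\xi^i_G$, with error variance $P_G(s)=(1+a_G^2\int_0^s(g_G'/\varsigma)^2)^{-1}$; see \cite[Chapter 6]{BC}. Define the innovation by $d\widehat W=(dB^i-a_G\hat\xi g_G'\,ds)/\varsigma$ on each $G$, and by $d\widehat W=dB^i/\varsigma$ elsewhere. It is a Brownian motion adapted to $B^i$, and $d\hat\xi=P_Ga_Gg_G'\varsigma^{-1}d\widehat W$. Hence $B^i_s=\int_0^sK^i(s,u)\,d\widehat W_u$, where
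\[
K^i(s,u)=\varsigma(u)+\sum_{G\in\mathcal I^i}a_G^2\bigl(g_G(s)-g_G(u)\bigr)\frac{P_G(u)g_G'(u)}{\varsigma(u)} .\qedhere
\]
\end{proof}

In both examples, every coordinate of $X$ except the last is a component of $B$, with $X^1=B^1$. The coefficients of the last coordinate vanish when $x^1\ge1$. Let $B^{[n]}$ be the piecewise linear path formed by the terms of level $n$ in \eqref{eq:noise}, and let $X^{[n]}$ be the solution driven by $B^{[n]}$.

\begin{lemma}\label{lem:concentration}
Suppose that, for all large $n$, there is an event $E_n$, determined by $B^{[n]}$, with $\QQ(E_n)\ge\exp(-9\delta_n^{-2\beta})$. Suppose that on $E_n$ the path $B^{[n]}$ has $1$-variation at most $10$, the first coordinate of $X^{[n]}_{\delta_n}$ is at least $3$, and its last coordinate is $O(\eps_n)$. Then $X_1$ has no locally bounded density.
\end{lemma}

\begin{proof}
As in the preceding proof, the rough path norm of $B-B^{[n]}$ on $[0,\delta_n]$ is sub-Gaussian with scale $C(\eps_n^2+\delta_{n+1}^\beta)\le C\eps_n^2$. It is therefore at most $\eps_n$, except on an event of probability $C\exp(-c\eps_n^{-2})$. On $E_n$, and off this event, (R1) gives $|X_{\delta_n}-X^{[n]}_{\delta_n}|\le C\eps_n$.

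The event $\{\sup_{s\ge\delta_n}|B_s-B_{\delta_n}|\le1\}$ is independent of $E_n$, and it has probability at least $1/2$ if $\delta_1$ is small. If it also occurs, then $X^1\ge1$ on $[\delta_n,1]$, so the last coordinate no longer moves. Thus $X_1\in[-12,12]^{d_X-1}\times[-C\eps_n,C\eps_n]$ with probability at least
\[
\tfrac12\exp(-9\delta_n^{-2\beta})-C\exp(-c\eps_n^{-2})\ge\eps_n^{1/2}
\]
for large $n$. These boxes lie in a fixed compact set and have volume $O(\eps_n)$.
\end{proof}

\subsection{The two examples}

Fix $\chi\in C_c^\infty((-1,1))$ with $\chi=1$ on $[-1/2,1/2]$, and let $\tilde\chi(x):=x\chi(x)$. For a standard Gaussian variable $\xi$ and large $n$,
\begin{equation}\label{eq:exit}
\QQ\bigl(\delta_n^\beta\xi\in[3,4]\bigr)\ge\exp(-8\delta_n^{-2\beta}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(a)}]
For both components, let level $n$ consist of the single interval $G=[\delta_n/2,\delta_n]$, with $a_G=\delta_n^\beta$. The right half of an interval of length $\delta$ lies in $[\delta/2,1]$. For small $\delta$ we have there $\varsigma\ge(\delta/2)^\beta\exp(-40(\delta/2)^{-2\beta})$. So \eqref{eq:vlower} gives $\log(1/v(\delta))=O(\delta^{-2\beta})$. Consider
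\[
dX^1=dB^1,\qquad dX^2=\tilde\chi'(X^1)\,dB^2,\qquad X_0=0,
\]
for which $\sigma(0)$ is the identity. Let $E_n:=\{\delta_n^\beta\xi^1_G\in[3,4],\ |\xi_G^2|\le1\}$. The path $B^{[n]}$ is a line segment, along which the solution satisfies $x^2=(\xi_G^2/\xi_G^1)\tilde\chi(x^1)$. On $E_n$ this vanishes at time $\delta_n$. By \eqref{eq:exit}, Lemma~\ref{lem:concentration} applies. The other assertions are in Lemma~\ref{lem:noise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(b)}]
At level $n$, put
\[
s_l:=\frac{l\delta_n}{2n+2},\qquad G_l:=[s_l,s_l+\eps_n]\quad(1\le l\le2n+1),\qquad a_n:=\delta_n^\beta n^{-\beta-1}.
\]
The intervals with odd $l$ belong to $\mathcal I^1$, and those with even $l$ to $\mathcal I^2$. All have amplitude $a_n$, except $G_{2n+1}$, which has amplitude $\delta_n^\beta$. Then \eqref{eq:amplitudes} holds, since $na_n\le Cs_1^\beta$ and $s_{2n+1}\ge\delta_n/2$.

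Let $I$ be an interval of small length $\delta$. If its midpoint exceeds $\delta_1$, then $v^i(I)\ge c\delta$. Otherwise its midpoint lies in some $(\delta_{n+1},\delta_n]$, and there are two cases. If $\delta\le8\delta_n/n$, we integrate $\varsigma^2$ over the right half of $I$ and obtain
\[
\log\frac1{v^i(I)}\le C\log\frac1\delta+80\Bigl(\frac{\delta}{\delta_n}\Bigr)^{2\beta}\delta^{-2\beta}.
\]
Here $\delta/\delta_n\to0$ as $\delta\to0$, uniformly over the $n$ with $\delta\le8\delta_n/n$. If $\delta>8\delta_n/n$, the left half of $I$ contains an interval of level $n$ from each family. Since $\delta\le2\delta_n$, we then have $v^i(I)\ge a_n^2\ge(\delta/2)^{2\beta+2}$. Hence $\log(1/v(\delta))=o(\delta^{-2\beta})$.

Divide $[2^{-n-1},2^{-n}]$ into $2n+1$ equal intervals, and let $U_{n,1},\dots,U_{n,n}$ be the even-numbered ones. Choose a smooth function $\psi_n$, supported in $(2^{-n-1},2^{-n})$, which equals $s_{2l}-s_{2n+1}$ on $U_{n,l}$ and satisfies $\|\psi_n\|_{C_b^k}\le C_k\delta_n(n2^n)^k$. These bounds are summable, so $\psi:=\sum_n\psi_n\in C_b^\infty$. Consider
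\[
dX^1=dB^1,\qquad dX^2=dB^2,\qquad dX^3=\psi(X^1)\,dB^2+\chi(X^1)\tilde\chi(X^2)\,ds,\qquad X_0=0 .
\]
At the origin, $V_1=e_1$, $V_2=e_2$ and $[V_0,V_2]=-e_3$. So $\hh_1(z_0)>0$.

Let $E_n$ be the event that $\delta_n^\beta\xi^1_{G_{2n+1}}\in[3,4]$ and that, for each $l\in[1:n]$,
\[
a_n\sum_{j=1}^l\xi^1_{G_{2j-1}}\in U_{n,l},\qquad|\xi^2_{G_{2l}}|\le1 .
\]
For large $n$ we have $|U_{n,l}|\ge\sqrt{2\pi}\,a_n$. Each constraint on a partial sum then has probability at least $\exp(-4^{-n}a_n^{-2})$, given the preceding ones. Since $n4^{-n}a_n^{-2}+n=o(\delta_n^{-2\beta})$, \eqref{eq:exit} gives $\QQ(E_n)\ge\exp(-9\delta_n^{-2\beta})$ for large $n$.

On $E_n$, the path $B^{[n]}$ has $1$-variation at most $10$, and both its coordinates lie in $[-1/2,1/2]$ until time $s_{2n+1}$. Its first coordinate is constant and lies in $U_{n,l}$ during $G_{2l}$, and it is at least $3$ after $G_{2n+1}$. Write $\Delta_l:=a_n\xi^2_{G_{2l}}$. The last coordinate of $X^{[n]}_{\delta_n}$ is
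\[
\sum_{l=1}^n(s_{2l}-s_{2n+1})\Delta_l+\sum_{l=1}^n\Bigl(s_{2n+1}-s_{2l}-\frac{\eps_n}2\Bigr)\Delta_l+O(\eps_n)=O(\eps_n).
\]
The first sum comes from $\psi$, and the second from the drift up to time $s_{2n+1}$. Lemmas~\ref{lem:noise} and \ref{lem:concentration} complete the proof.
\end{proof}

\appendix

\section{Verification of the conditions on the noise}\label{app}

The cost is computed component by component, so here $J$ is real-valued and $t_0=T$.

\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $J$ has non-negative conditional covariance and $v(I)>0$, then some ramp on $I$ has $\HH$-norm $v(I)^{-1/2}$. In particular, $\cc(\delta,0)\le v(\delta)^{-1/2}$.
\item Let $\rho<3/2$. Suppose that the $\rho$-variation of the covariance on $I^2$ is at most $C|I|^{1/\rho}$ for every interval $I$, and that \eqref{eq:poly} holds. Then Condition~\ref{cond:standing} holds and the cost is polynomial, for suitable $p$ and $q$.
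\item Suppose that $\E(\int\varphi\,dJ)^2=\int_\R|\hat\varphi(x)|^2\mathfrak s(x)\,dx$ for step functions $\varphi$. Then, for $\delta,\eta\in(0,1)$ with $\delta\le T$,
\[
\cc(\delta,\eta)^2\le\int_{|x|\le x_*}\frac{dx}{\mathfrak s(x)},\qquad x_*:=\frac C\delta\log\frac2{\delta\eta}.
\]
\item If $J_t=\Gamma(H+\frac12)^{-1}\int_0^t(t-s)^{H-1/2}\,d\widetilde W_s$ with $H>0$, then the cost is polynomial.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $I=[s,t]$, let $\xi:=J_{s,t}-\E[J_{s,t}\mid\mathcal G_I]$ and $h_I(u):=\E[\xi J_u]/v(I)$. Then $\|h_I\|_\HH=v(I)^{-1/2}$, and $h_I$ equals $0$ on $[0,s]$ and $1$ on $[t,T]$. The sign condition says precisely that $h_I$ is non-decreasing.

(b) Choose $q\ge\rho$ with
\[
\frac\alpha2-\frac1{2\rho}<1-\frac1q<\frac1{2\rho},
\]
and then $p\in(2\rho,4)$ with $1/p+1/q>1$. This is possible because $\alpha<2/\rho$ and $\rho<3/2$. The embedding theorem in \cite[Chapter 15]{FV} gives $\|h\|_{q;I}\le C|I|^{1/(2\rho)}\|h\|_\HH$.

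Divide an interval of length $\delta$ into $n$ equal parts $I_j$. Let $h$ be the average of the $h_{I_j}$, and let $g$ be the average of the linear ramps $g_j$ on $I_j$. Then $g$ is a ramp and $\|h\|_\HH\le C(n/\delta)^{\alpha/2}$. The functions $h_{I_j}-g_j$ vanish outside $I_j$, and $\|g_j\|_q=1\le\|h_{I_j}\|_q$. Therefore
\[
\|h-g\|_q\le\frac2n\Bigl(\sum_j\|h_{I_j}-g_j\|_q^q\Bigr)^{1/q}\le Cn^{1/q-1}(\delta/n)^{1/(2\rho)-\alpha/2}.
\]
The exponent of $n$ is negative, so an $n$ that is polynomial in $1/(\delta\eta)$ makes this at most $\eta$.

(c) We use the classical cut-off functions of \cite[Section 1.3]{Hor}. Let $g$ be the ramp on $I$ whose derivative is a translate of the $n$-fold convolution of the uniform density on $[0,\delta/n]$, with $n\ge2$. Then $|\widehat{g'}(x)|\le1\wedge(2n/(\delta|x|))^n$. Define $h$ by $h(0)=0$ and $\widehat{h'}=\widehat{g'}\mathbf 1_{\{|x|\le2en/\delta\}}$. Fourier inversion gives $\|h'-g'\|_\infty\le Ce^{-n}/\delta$. Hence $\|h-g\|_q\le\eta$ for some $n\le C\log(2/(\delta\eta))$. For step functions $\varphi$, Parseval's identity and the Cauchy--Schwarz inequality give
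\[
\Bigl|\int\varphi\,dh\Bigr|^2\le\E\Bigl(\int\varphi\,dJ\Bigr)^2\int_{|x|\le2en/\delta}\frac{dx}{\mathfrak s(x)} .
\]
This is the required bound on $\|h\|_\HH$.

(d) Fix an integer $k>H+1/2$, and take a smooth ramp $g$ on $I$, flat at both endpoints, with $|g^{(k)}|\le C\delta^{-k}$. In terms of fractional integrals, $g=I_{0+}^{H+1/2}u$ with $u=I_{0+}^{k-H-1/2}g^{(k)}$. So $\|g\|_\HH\le\|u\|_{L^2}\le C\delta^{-k}$.
\end{proof}

\paragraph{Fractional Brownian motions.}
For Type I and Type II fractional Brownian motion with $H\in(1/4,1)$, Condition~\ref{cond:standing} is verified in \cite[Appendix A]{CCI}. For Type II with $H\ge1$ we are in the Young case. Condition~\ref{cond:size} holds with $\beta=H$ by scaling. The cost is polynomial by (c), with $\mathfrak s(x)=c_H|x|^{1-2H}$, and by (d). All three cases of Theorem~\ref{thm:smooth} therefore apply.

\paragraph{A noise with smooth paths.}
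Let $\mathfrak s(x)=\exp(-|x|^\gamma)$ with $0<\gamma<1$. The paths are infinitely differentiable, and Conditions~\ref{cond:standing} and \ref{cond:size} hold with $q=\beta=1$. By (c),
\[
\log^+\cc\bigl(\delta,\exp(-\delta^{-a})\bigr)=O\bigl(\delta^{-(1+a)\gamma}\bigr).
\]
So Condition~\ref{cond:ramp} holds for every $a\le1$ that is close enough to $1$, and cases (i) and (ii) of Theorem~\ref{thm:smooth} apply to this signal noise.

\begin{remark}\label{rem:B}
Alternative (B) of \cite[Condition 7.4]{CCI} asks that
\[
\|\varphi\|_{\infty;I}\le C|I|^{-\eta}\Bigl\|\int_I\varphi\,dJ\Bigr\|_{L^2}^\vartheta\|\varphi\|_{C^\gamma(I)}^{1-\vartheta}
\]
for all intervals $I$, with $\eta/\vartheta+\gamma(1-\vartheta)/\vartheta<(2/p)\wedge1$. Here $p$ is an exponent for which $J$ has finite $p$-variation.

Taking $\varphi=1$ gives $\|J_{s,s+\delta}\|_{L^2}\ge c\delta^{\eta/\vartheta}$. Taking $I=[0,T]$ and a bump of width $\delta$, and integrating by parts, shows that the oscillation of $J$ on $[s,s+\delta]$ has $L^p$ norm at least $c\delta^{\gamma(1-\vartheta)/\vartheta}$. Sum the $p$-th powers over a partition of mesh $\delta$. Since $\E\|J\|_p^p<\infty$, both exponents are at least $1/p$, which contradicts the constraint. The cases assigned to (B) in \cite[Appendix A]{CCI}, namely Type I with $H>1/2$ and Type II, are covered by Theorem~\ref{thm:smooth}.
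\end{remark}

\end{document}
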